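\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kmax}{\|K\|_\infty}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}

\title{Survival and exact growth of branching Brownian motion\\ with recycled resource and general interaction kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
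\maketitle

\begin{abstract}
G{\l}uchowski and Menz introduced a branching Brownian motion whose particles reproduce by consuming the resource left by the dead. Let~$\theta$ be the mean number of births paid for by a fully consumed corpse. They proved that the survival threshold is~$\theta=1$ when the interaction kernel has finite range and is bounded below near the origin. We show that neither assumption is needed. In dimensions one and two the threshold is~$\theta=1$ for every bounded kernel that is not almost everywhere zero. In higher dimensions this holds for every such kernel with a summable envelope, and for every radially nonincreasing one. The threshold persists when the resource decays and when the death rate depends on the state in an arbitrary way between two positive bounds, for instance through starvation. For unit death rate and kernels that are~$O(|x|^{-a})$ with~$a>d$, the population size divided by~$e^{(\theta-1)t}$ converges to a limit that is positive almost surely on survival.
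\end{abstract}

\section{Introduction}

In classical branching Brownian motion, different families evolve independently, and survival is settled by comparing two rates. Independence survives, conditionally, in a fixed random environment~\cite{GMPV}. It is lost once the particles alter their environment, as in cookie branching random walks~\cite{BKKMP}, or compete for space, as in locally regulated populations~\cite{BD,Etheridge,FM}. Exact survival thresholds are then rare. G{\l}uchowski and Menz~\cite{GM} recently found an interacting model that has one.

In their model each Brownian particle leaves a corpse when it dies, and corpses are the only source of new resource. A particle at~$x$ consumes resource at~$y$ at a rate proportional to~$K(x-y)$, and it gives birth at a rate proportional to what it consumes. A fully consumed corpse produces~$\theta$ births on average. It is proved in~\cite{GM} that the population dies out if~$\theta\leq1$. It is also proved there that it can survive if~$\theta>1$, under two assumptions on the kernel: $K$ has bounded support, and~$K$ is bounded below near the origin. The first excludes Gaussian, exponential and power-law kernels, and the second excludes feeding at a distance. The authors ask whether the threshold remains sharp when mortality depends on starvation or crowding, and they leave the growth of a surviving population aside. We know of no other work on this model.

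Theorem~\ref{thm:main} removes both assumptions. For~$d\leq2$ it gives a necessary and sufficient condition for survival for every bounded kernel. For~$d\geq3$ it covers all kernels with a summable envelope and two classes of non-integrable kernels, one of which consists of all radially nonincreasing kernels. The death rate may be any function of the state that lies between two positive constants, which answers the question of~\cite{GM} for such rates. The resource may also decay. Theorem~\ref{thm:growth} describes the surviving population. For unit death rate and power-law or lighter integrable tails, it grows like~$We^{(\theta-1)t}$ with~$W>0$, as in the Kesten--Stigum theorem for branching processes~\cite{KS}. This is new also for the kernels of~\cite{GM}.

We take from~\cite{GM} the supermartingale proof of extinction, the idea of bounding the compensator of the births from below by the corpse mass consumed in a short time window, and the use of an entrance lemma. The new difficulty is that the corpses of a colony can be eaten by distant particles, so that the offspring appear elsewhere, possibly in a sparse region where their own corpses are wasted. For summable kernels we always follow the densest colony, measured with a slowly varying weight, and show that it loses little to the others. For~$d\leq2$ we show that, however the births are distributed among the particles, an exponentially growing population cannot spread fast enough to become sparse. This rests on a lower bound for the cost of a tree that reaches many points. It is a discrete form of the fact, known in branched transport, that a~$d$-dimensional set cannot be irrigated at finite cost at the critical exponent~$1-1/d$; see~\cite{BCM,DS}. For the exact growth we show that the relative loss caused by unconsumed resource is integrable in time, in the spirit of Klebaner's criterion for size-dependent branching~\cite{Klebaner}.

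One natural statement remains unproved. We do not know whether the threshold is~$\theta=1$ for \emph{every} bounded kernel when~$d\geq3$; kernels whose tails are both heavy and irregular escape our methods. We also do not treat unbounded death rates, such as logistic competition, or a resource that diffuses.

\section{The model}\label{sec:model}

A state is a pair~$(\eta,\mu)$, where~$\eta$ is a finite counting measure on~$\R^d$ (the particles) and~$\mu$ is a finite measure on~$\R^d$ (the resource). Fix a bounded symmetric Borel kernel~$K\colon\R^d\to[0,\infty)$, constants~$\theta>0$, $\gamma\geq0$ and~$\delta_0\in(0,1]$, and a measurable function~$\delta(x,\eta,\mu)$ with values in~$[\delta_0,1]$. Write~$\langle\nu,g\rangle=\int g\,d\nu$ and~$K*\nu(x)=\int K(x-y)\,\nu(dy)$. The dynamics has four parts.

\paragraph{Diffusion.} The particles follow independent standard Brownian motions.

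\paragraph{Births.} A particle at~$x$ produces a child at~$x$ at rate~$\theta\,K*\mu(x)$.

\paragraph{Consumption and decay.} Resource at~$y$ is consumed at rate~$K*\eta(y)$ and decays at rate~$\gamma$.

\paragraph{Deaths.} A particle at~$x$ dies at rate~$\delta(x,\eta,\mu)$ and becomes a unit point mass of resource at~$x$.

\medskip
The model of~\cite{GM}, in the dimensionless form derived there, is the case~$\delta\equiv1$, $\gamma=0$. The upper bound~$1$ on~$\delta$ is only a choice of units. Starvation corresponds to a death rate that is a nonincreasing function of~$K*\mu(x)$.

We use the following construction. The~$j$th child of a particle~$p$ has label~$pj$. Every label carries an independent \emph{package}, indexed by the age of the particle. It consists of a Brownian motion, a rate-one Poisson process of \emph{rings} with uniform marks in~$[0,1]$, and a unit Poisson process of points in~$[0,\infty)^2$. A particle dies at the first ring whose mark is at most its current death rate. It gives birth at age~$t$ if it has a point~$(t,v)$ with~$v$ at most its current birth rate. Let~$X_t(p)$ be the position of~$p$, continued along its Brownian motion after its death time~$d_p$, and let~$y_p=X_{d_p}(p)$. The corpse of~$p$ has mass
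\begin{equation}\label{eq:corpse}
m_p(t)=\exp\Big\{-\int_{d_p}^t\big(\gamma+K*\eta_s(y_p)\big)\,ds\Big\},\qquad t\geq d_p .
\end{equation}

Put
\[
\eps=\theta-1,\qquad N_t=\eta_t(\R^d),\qquad R_t=\mu_t(\R^d),\qquad V_t=N_t+\theta R_t,
\]
and let~$N^b_t$ and~$N^d_t$ count the births and deaths up to time~$t$. By the symmetry of~$K$, the compensator of~$N^b$ is~$\theta$ times the total mass consumed. Hence, for~$s\leq t$,
\begin{equation}\label{eq:births-deaths}
\E[N^b_t-N^b_s]\leq\theta\,\E[R_s+N^d_t-N^d_s],\qquad
\E[N^d_t-N^d_s]\leq\int_s^t\E N_u\,du .
\end{equation}
With localization and Gronwall's lemma, these bounds show that there is no explosion. The process is c\`adl\`ag and strong Markov. A birth raises~$V$ by~$1$ and a death changes it by~$\eps$, so
\begin{equation}\label{eq:V}
dV_t=\big(\eps\,\langle\eta_t,\delta(\cdot,\eta_t,\mu_t)\rangle-\theta\gamma R_t\big)\,dt+dM_t,
\end{equation}
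where the martingale~$M$ is the compensated version of~$N^b+\eps N^d$.

A \emph{unit cube} is a set~$z+[0,1)^d$ with~$z\in\Z^d$, and~$B_r$ is the open ball of radius~$r$ about the origin. The letter~$C$ denotes constants that may change from line to line.

\section{Main results}\label{sec:main}

Let~$\tau_0$ be the first time at which~$N_t=0$. The process \emph{survives} if~$\tau_0=\infty$. Call the initial state \emph{viable} if~$N_0\geq2$, or if~$N_0=1$ and~$R_0>0$.

\begin{theorem}\label{thm:main}
Let~$(\eta_0,\mu_0)$ be a deterministic initial state.
\begin{enumerate}
\item[(i)] If~$\theta\leq1$, or~$K=0$ almost everywhere, or the initial state is not viable, then~$\pP(\tau_0<\infty)=1$.
\item[(ii)] In all other cases~$\pP(\tau_0=\infty)>0$, provided that at least one of the following holds:
\begin{enumerate}
\item[(a)] $d\leq2$;
\item[(b)] $\sum_Q\sup_QK<\infty$, where the sum runs over the unit cubes;
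\item[(c)] $K(x)$ is a nonincreasing function of~$|x|$;
\item[(d)] $K$ is bounded below by a positive constant near the origin, and~$K(x)=O(|x|^{-a})$ as~$|x|\to\infty$ for some~$a>d-2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition~(b) holds for every kernel that is dominated by an integrable nonincreasing function of~$|x|$, and in particular for every kernel of finite range. So the main theorem of~\cite{GM} is contained in case~(b). Cases~(a) and~(b) ask for no lower bound on~$K$ beyond~$\int K>0$. Cases~(a), (c) and~(d) allow~$\int K=\infty$.

\begin{theorem}\label{thm:growth}
Let~$\theta>1$ and~$\int K>0$, and let the initial state be arbitrary.
\begin{enumerate}
\item[(i)] Under condition~(b), almost surely on~$\{\tau_0=\infty\}$,
\[
(\theta-1)\delta_0\leq\liminf_{t\to\infty}\frac{\log N_t}{t}\leq\limsup_{t\to\infty}\frac{\log N_t}{t}\leq\theta-1 .
\]
\item[(ii)] If~$\delta\equiv1$ and~$K(x)=O(|x|^{-a})$ for some~$a>d$, then~$e^{-(\theta-1)t}N_t$ converges almost surely to a finite limit~$W$, and~$\{W>0\}=\{\tau_0=\infty\}$ up to a null set.
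\end{enumerate}
\end{theorem}

Thus in part~(ii) the dimension, the kernel and the decay rate do not affect the order of growth, not even through a polynomial correction.

\section{Extinction}\label{sec:extinction}

The case~$\theta\leq1$ is the argument of~\cite[Section~4]{GM}, which applies unchanged to our model.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since~$\delta\geq\delta_0$, every lifetime is finite, so it is enough to show that there are finitely many births. If~$\theta\leq1$, then~$V$ is a nonnegative supermartingale by~\eqref{eq:V}. It converges, and so it has finitely many jumps of size~$1$. If the initial state is not viable, no living particle ever meets any resource. Finally, suppose that~$K=0$ almost everywhere. Brownian motion spends no time in a given null set. By Fubini's theorem, and the Markov property at the death times of the initial particles, the birth rates of these particles vanish at almost all times. Hence there is no first birth.
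\end{proof}

\section{Survival for \texorpdfstring{$\theta>1$}{theta > 1}}\label{sec:survival}

From now on~$\theta>1$ and~$\int K>0$. There are three steps. We first show that a large dense population grows by a fixed factor in a short time, with a failure probability that is summable along a geometric sequence of sizes. Under~(b) this estimate can be iterated at once. Under~(a), (c) or~(d) a second step is needed, which shows that the growing population stays dense. The third step produces a dense population from a viable initial state.

\subsection{Dense populations grow}

The kernel may vanish near the origin, so particles close to a corpse need not be able to eat it. The next lemma says that diffusion soon repairs this. For a particle~$p$ alive at time~$0$, let~$\zeta_p$ be the time of its first ring. Note that~$d_p\geq\zeta_p$.

\begin{lemma}\label{lem:eat}
There is~$C_0=C_0(d,K)$ with the following property. Let~$0<u<u+s\leq h\leq\frac12$ and~$s\Kmax\leq1$. If~$\mathsf P$ is a set of~$j$ particles that start within distance~$\sqrt d+1$ of a point~$y$, then
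\[
\E\exp\Big\{-\sum_{p\in\mathsf P}\ind(\zeta_p>h)\int_u^{u+s}K\big(X_t(p)-y\big)\,dt\Big\}\leq\exp\big\{-js\,e^{-C_0/u}\big\}.
\]
\end{lemma}

\begin{proof}
The kernel has positive integral over some ball. The formula for the heat kernel therefore gives~$\E K(X_t(p)-y)\geq4e^{-C_0/t}$ for~$0<t\leq\frac12$ and suitable~$C_0$. We have~$\pP(\zeta_p>h)\geq\frac12$, and~$1-e^{-v}\geq v/2$ for~$v\in[0,1]$. So each particle contributes a factor with mean at most~$1-se^{-C_0/u}$, and these factors are independent.
\end{proof}

We measure the size of a population with a slowly varying weight. For~$A\in[1,\infty]$ let
\[
\varphi_A(x)=\exp\Big\{1-\sqrt{1+|x|^2/A^2}\Big\},\qquad
\Phi_A(\eta)=\max_{z\in\R^d}\langle\eta,\varphi_A(\cdot-z)\rangle .
\]
Then~$0<\varphi_A\leq1$, $|\nabla\log\varphi_A|\leq1/A$ and~$|\Delta\varphi_A|\leq d\varphi_A/A^2$. Also~$\Phi_\infty(\eta)=\eta(\R^d)$.

\begin{lemma}\label{lem:step}
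Let~$0<\alpha<\eps\delta_0$. There are~$h\in(0,\frac12)$, $\omega>0$ and~$C<\infty$, and under~(b) also a finite~$A$, such that the following holds with~$\lambda=e^{\alpha h}$. Suppose that either
\begin{enumerate}
\item[(I)] condition~(b) holds and~$\Phi=\Phi_A$, or
\item[(II)] $\Phi=\Phi_\infty$ and~$\eta_0$ occupies at most~$\omega N_0$ unit cubes.
\end{enumerate}
Let~$H=\Phi(\eta_0)>0$ and~$T=\inf\{t:\Phi(\eta_t)\geq\lambda H\}$. Then, with probability at least~$1-C/H$,
\begin{equation}\label{eq:success}
T\leq h,\qquad N_t\geq H/2\ \text{ for }t\leq T,\qquad\text{and, in case~(II), }N^b_T\leq H .
\end{equation}
The constants do not depend on the initial state.
\end{lemma}

\begin{proof}
In case~(II) put~$A=\infty$. Let~$\varphi$ be a translate of~$\varphi_A$ with~$\langle\eta_0,\varphi\rangle=H$. We will choose a small~$h$, then large constants~$L$ and~$n_*$, and then~$\omega$ and~$A\geq h^{-2}$. Constants in~$O(\cdot)$ depend only on~$d$ and~$\theta$, while~$C$ may depend on all these choices. We may assume that~$H$ is as large as we wish.

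\smallskip\noindent\emph{Step 1: the balance of weight.}
Call a particle \emph{old} if it is alive at time~$0$, and \emph{new} otherwise. Split~$Y_t=\langle\eta_t,\varphi\rangle$ accordingly as~$Y^o_t+Y^n_t$. Let~$\Bcal_t$ be the sum of~$\varphi$ over the locations of births up to time~$t$. Let~$\Dcal^o_t$ and~$\Dcal^n_t$ be the corresponding sums for deaths of old and of new particles. Then
\begin{equation}\label{eq:balance}
Y^o_t=H-\Dcal^o_t+\Ecal^o_t,\qquad Y^n_t=\Bcal_t-\Dcal^n_t+\Ecal^n_t,
\end{equation}
where~$\Ecal^o$ and~$\Ecal^n$ come from the motion. By It\^o's formula, their drifts and quadratic variations grow at rate at most~$dA^{-2}Y_t$.

Before~$T$ we have~$Y_t\leq\lambda H\leq2H$, and~$Y$ has jumps of size at most~$1$. So the martingale parts of~$\Dcal^o,\Dcal^n,\Ecal^o,\Ecal^n$, stopped at~$T\wedge h$, have second moments~$O(H)$. By~\eqref{eq:balance} we get~$\E\Bcal_{T\wedge h}=O(H)$, so the martingale part of~$\Bcal$ also has second moment~$O(H)$. By Doob's inequality, outside an event of probability~$C/H$ all five martingales are bounded by~$h^2H$ on~$[0,T\wedge h]$. We discard this event.

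On~$[0,T\wedge h]$ the terms~$\Ecal^o,\Ecal^n$ are now~$O(h^2H)$, and~$\Dcal^o,\Dcal^n$ are~$O(hH)$. Hence~$Y^o_t=H+O(hH)$ and~$Y^n_t\leq\lambda H+1-Y^o_t=O(hH)$, and then~$\Bcal_t=O(hH)$. For small~$h$ this gives the last two claims of~\eqref{eq:success}, once we know that~$T\leq h$.

Suppose that~$T>h$. The compensator of~$\Dcal^n_h$ is at most~$\int_0^hY^n_t\,dt$, and that of~$\Dcal^o_h$ is at least~$\delta_0\int_0^hY^o_t\,dt$. Writing~$\widehat\Bcal$ for the compensator of~$\Bcal$, we obtain
\begin{equation}\label{eq:Yh}
Y_h\geq H+\widehat\Bcal_h-\Dcal^o_h-O(h^2H),\qquad \Dcal^o_h\geq\delta_0hH-O(h^2H).
\end{equation}

\smallskip\noindent\emph{Step 2: most corpses are eaten quickly.}
For an old particle~$q$, let~$Q(q)$ be the unit cube in which it starts, and put
\[
n_q=\eta_0(Q(q)),\quad s_q=L/n_q,\quad \varphi_q=\varphi(X_0(q)),\quad \xi_q=\max_{t\leq h}|X_t(q)-X_0(q)| .
\]
The \emph{neighbors} of~$q$ are the other old particles that start in~$Q(q)$. Choose~$L$ with~$\exp\{-\frac L2e^{-C_0/h^2}\}\leq h$, then~$n_*\geq2$ with~$(1+\gamma+\Kmax)L/n_*\leq h^2$, and set~$\omega=h/n_*$. Call~$q$ \emph{regular} if
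\begin{enumerate}
\item[(R1)] $n_q\geq n_*$;
\item[(R2)] $q$ has exactly one ring in~$[0,h]$, $h^2\leq\zeta_q\leq h-h^2$, and~$\xi_q\leq1$;
\item[(R3)] fewer than~$L/h$ neighbors~$p$ of~$q$ have~$\zeta_p\in[\zeta_q-s_q,\zeta_q]$.
\end{enumerate}
Put
\[
G_q=\exp\Big\{-\sum_{p\text{ neighbor of }q}\ind(\zeta_p>h)\int_{\zeta_q}^{\zeta_q+s_q}K\big(X_t(p)-X_{\zeta_q}(q)\big)\,dt\Big\}.
\]
If a regular particle~$q$ dies by time~$h$, then~$d_q=\zeta_q$, $d_q+s_q\leq h$ and~$m_q(d_q+s_q)\leq G_q$. Define
\[
\Lambda=\sum_{q\text{ old}}\varphi_qe^{\xi_q}\,\ind(\zeta_q\leq h)\,\big[\ind(q\text{ is not regular})+\ind(q\text{ is regular})\,G_q\big].
\]
This is a function of the independent packages of the old particles alone, and it does not involve the death rate. We claim that
\begin{equation}\label{eq:Lambda}
\E\Lambda=O(h^2H),\qquad\operatorname{Var}\Lambda\leq CH .
\end{equation}

The particles that violate~(R1) have total weight~$\sum\varphi_q$ at most~$n_*\omega H$ in case~(II), and at most a constant times~$n_*A^d$ in case~(I). Both are at most~$hH$ for large~$H$, so these particles contribute~$O(h^2H)$ to~$\E\Lambda$. Next,~$\E[e^{\xi_q};\,\zeta_q\leq h,\text{ (R2) fails}]=O(h^2)$. Now condition on the package of a particle~$q$ that satisfies~(R1) and~(R2). The number of neighbors in~(R3) has mean at most~$n_qs_q=L$, so~(R3) fails with probability at most~$h$. By Lemma~\ref{lem:eat} and the choice of~$L$, the conditional mean of~$G_q$ is at most~$h$. Since~$\pP(\zeta_q\leq h)\leq h$ and~$\sum_q\varphi_q=H$, the first part of~\eqref{eq:Lambda} follows.

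For the variance we use the Efron--Stein inequality~\cite[Theorem~3.1]{BLM}. It states that~$\operatorname{Var}\Lambda\leq\frac12\sum_p\E(\Lambda-\Lambda^{(p)})^2$, where~$\Lambda^{(p)}$ is obtained by resampling the package of~$p$. Denote resampled quantities by primes. The term of~$p$ changes by at most~$\varphi_p(e^{\xi_p}+e^{\xi'_p})$. Any other term that changes belongs to a neighbor~$q$ of~$p$ satisfying~(R1) and~(R2), so that~$\varphi_qe^{\xi_q}\leq C\varphi_p$. There are fewer than~$n_p$ of these, and each~$G_q$ changes by at most~$\Kmax L/n_p$. The validity of~(R3) for~$q$ changes only if~$\zeta_q$ lies in~$[\zeta_p,\zeta_p+s_p]$ or in~$[\zeta'_p,\zeta'_p+s_p]$. The number of such~$q$ has second moment at most~$C$. Hence~$\E(\Lambda-\Lambda^{(p)})^2\leq C\varphi_p^2\leq C\varphi_p$, which proves~\eqref{eq:Lambda}. After discarding another event of probability~$C/H$, we have~$\Lambda=O(h^2H)$.

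\smallskip\noindent\emph{Step 3: the offspring appear nearby.}
Let~$J(x)=K(x)\ind(|x|>\sqrt A)$ be the far part of the kernel; in case~(II) it is zero. If~$|x-y|\leq\sqrt A$, then~$\varphi(x)\geq(1-h)\varphi(y)$. Let~$\mathsf C$ be the set of regular particles that die by time~$h$. We keep only their corpses in~$\widehat\Bcal$, and use~$-m_q'=(\gamma+K*\eta_t(y_q))m_q$. This gives
\begin{align*}
\widehat\Bcal_h
&\geq\theta(1-h)\sum_{q\in\mathsf C}\varphi(y_q)\int_{d_q}^{d_q+s_q}m_q(t)\,(K-J)*\eta_t(y_q)\,dt\\
&\geq\theta(1-h)\Big[\sum_{q\in\mathsf C}\varphi(y_q)(1-G_q-\gamma s_q)-F\Big],
\qquad F=\sum_{q\in\mathsf C}\varphi(y_q)\int_{d_q}^{d_q+s_q}J*\eta_t(y_q)\,dt .
\end{align*}
Since~$\varphi(y_q)\leq\varphi_qe^{\xi_q}$ for every old~$q$ that dies by time~$h$, the sum in the bracket is at least~$(1-h^2)\Dcal^o_h-\Lambda$.

It remains to bound~$F$ in case~(I). Let~$\bar J(x)=\sup\{J(x'):|x'-x|<\sqrt d+2\}$. For~$q\in\mathsf C$, every point of~$Q(q)$ is within distance~$\sqrt d+1$ of~$y_q$, so
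\[
\varphi(y_q)\,J*\eta_t(y_q)\leq e^{\sqrt d+1}\int_{Q(q)}\varphi(y)\,\bar J*\eta_t(y)\,dy .
\]
Fix a cube and a time~$t$, and consider those~$q\in\mathsf C$ from this cube for which~$t\in[d_q,d_q+s_q]$. Applying~(R3) to the last of them to die shows that there are at most~$L/h+1$. Moreover, for~$t<T$,
\[
\int\varphi(y)\,\bar J*\eta_t(y)\,dy=\int\bar J(v)\,\langle\eta_t,\varphi(\cdot+v)\rangle\,dv\leq2H\int\bar J,
\]
because~$\Phi$ is a maximum over all translates. Thus~$F\leq2e^{\sqrt d+1}(L+h)H\int\bar J$. By~(b), $\int\bar J\to0$ as~$A\to\infty$, and we choose~$A$ so that~$F\leq h^2H$.

Altogether~$\widehat\Bcal_h\geq\theta\Dcal^o_h-O(h^2H)$. By~\eqref{eq:Yh},
\[
Y_h\geq\big(1+\eps\delta_0h-O(h^2)\big)H\geq\lambda H
\]
if~$h$ is small enough. This contradicts~$T>h$.
\end{proof}

To iterate the lemma, put
\[
T_0=0,\qquad H_k=\Phi(\eta_{T_k}),\qquad T_{k+1}=\inf\{t>T_k:\Phi(\eta_t)\geq\lambda H_k\}.
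\]
\emph{Stage~$k$} is the interval~$[T_k,T_{k+1}]$. It \emph{succeeds} if~\eqref{eq:success} holds for the process restarted at~$T_k$. Let~$\Acal_k$ be the event that stages~$0,\dots,k-1$ succeed. On~$\Acal_k$ we have~$T_k\leq kh$ and~$H_k\geq\lambda^kH_0$. If all stages succeed, then~$T_k\to\infty$, because there is no explosion. In that case~$N_t\geq\frac12H_0e^{\alpha(t-h)}$ for all~$t$. In case~(I) the lemma applies at every stage, and the strong Markov property gives
\begin{equation}\label{eq:summable}
\pP\big(N_t\geq\tfrac12H_0e^{\alpha(t-h)}\text{ for all }t\geq0\big)\geq1-C/H_0,\qquad H_0=\Phi_A(\eta_0).
\end{equation}

\subsection{A growing population stays dense}

In this subsection~$\Phi=\Phi_\infty$ and~$\alpha=\eps\delta_0/2$. The sizes~$H_{k+1}=\lceil\lambda H_k\rceil$ are then deterministic, and~$T_k$ is the first time at which there are~$H_k$ particles. Let~$\Ocal_k$ be the event that~$\eta_{T_k}$ occupies more than~$\omega H_k$ unit cubes.

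\begin{proposition}\label{prop:dense}
Assume~(a), (c) or~(d), and fix~$r>0$. Suppose that~$\eta_0$ consists of~$H_0$ particles in~$B_r$ and that~$R_0\leq r$. If~$H_0$ is large enough, depending only on~$r$ and the parameters of the model, then
\[
\pP(\Acal_k\cap\Ocal_k)\leq C/H_k\qquad\text{for all }k\geq0 .
\]
\end{proposition}

The case~$k=0$ is trivial. In both proofs below we fix~$k\geq1$, write~$H=H_k$, and use that~$kh\leq C\log H$.

\begin{proof}[Proof under~(a)]
The argument uses only the number of births, and not the rule that decides which particles give birth. Let~$Z$ be a standard Brownian motion, and let~$\Gamma=C_1\log H$ with~$C_1$ a large constant. Apply the Gaussian tail bound to all pairs of points in a time grid of mesh~$H^{-2}$, and the reflection principle within each interval of the grid. This shows that, outside an event of probability~$H^{-2}$,
\begin{equation}\label{eq:modulus}
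|Z_t-Z_{t'}|^2\leq\Gamma\big(|t-t'|+H^{-2}\big)\qquad\text{for all }t,t'\leq kh .
\end{equation}
On~$\Acal_k$ at most~$H_0+\sum_{j<k}H_j\leq CH$ particles have existed by time~$T_k$. The motion of each particle is independent of the history up to its birth. A union bound over the first~$CH$ particles in order of birth therefore shows that~\eqref{eq:modulus} holds for all of them, outside an event of probability~$C/H$. We show that~$\Acal_k\cap\Ocal_k$ cannot occur when it does.

Cut the trajectory of each particle at the times~$T_j$ and at the times when it gives birth. Call the pieces \emph{segments}. A birth creates two new segments, so stage~$j$ contains at most~$3H_j$ of them. For a segment~$e$, let~$z_e$ be its starting point and let~$t_e$ be its duration plus~$H^{-2}$. The ancestral line of a particle alive at time~$T_k$ is a continuous path that starts in~$B_r$ and is made of segments. In stage~$j$ it has at most~$H_j+1$ segments, and their values~$t_e$ add up to at most~$h+(H+1)H^{-2}\leq1$. By~\eqref{eq:modulus}, the endpoints of~$e$ are at distance at most~$\sqrt{\Gamma t_e}\leq\sqrt\Gamma$.

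At time~$T_k$, pick one particle in each occupied cube that does not meet~$B_{r+H^{1/4}}$. Let~$\Xcal$ be the set of their positions, and let~$n=|\Xcal|$. For~$x\in\Xcal$ consider the function~$z\mapsto\log(2\sqrt\Gamma+|z-x|)$. Along the ancestral line of~$x$ it decreases in total by at least~$\log\big(H^{1/4}/(2\sqrt\Gamma)\big)\geq\frac15\log H$. Between the endpoints of a segment~$e$ it changes by at most~$\sqrt{\Gamma t_e}/(1+|z_e-x|)$. Let~$\Xcal_e$ be the set of~$x\in\Xcal$ whose line contains~$e$, and let~$n_e=|\Xcal_e|$. Summing over~$x$ gives
\[
\frac n5\log H\leq\sqrt\Gamma\sum_e\sqrt{t_e}\sum_{x\in\Xcal_e}\frac1{1+|z_e-x|}.
\]
The points of~$\Xcal_e$ lie in distinct unit cubes and~$d\leq2$. So the~$i$th closest of them to~$z_e$ satisfies~$1+|z_e-x|\geq\sqrt i/C$, and the inner sum is at most~$C\sqrt{n_e}$. This is the only essential use of~(a). Within one stage we have~$\sum_et_en_e\leq n$. The Cauchy--Schwarz inequality, applied stage by stage, now yields
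\[
\frac n5\log H\leq C\sqrt\Gamma\sum_{j<k}\sqrt{3H_jn}\leq C\sqrt{nH\log H}.
\]
Hence~$n\leq CH/\log H$. At most~$C(r+H^{1/4})^2$ further cubes are occupied, so the total is at most~$\omega H$ when~$H_0$ is large.
\end{proof}

\begin{proof}[Proof under~(c) or~(d)]
Here we bound the resource, hence the birth rates, and hence the speed of the population. In both cases~$K$ is bounded below on some closed ball of radius~$\rho_0\in(0,1]$ about the origin. Put~$\rho_i=2^i\rho_0$, $\kappa_i=\inf_{|x|\leq\rho_i}K(x)$ and~$\ell=H^{1/(2d)}$. Let~$S$ be the minimum of~$T_k$, $kh$, and the first time at which a particle leaves~$B_\ell$. Let~$\nu_t$ be the part of~$\mu_t$ that comes from deaths after time~$0$.

For each~$i$ with~$\rho_i\leq2\ell$, tile~$\R^d$ by cubes of diameter~$\rho_i$. For such a cube~$Q$, the mass~$\nu_t(Q)$ jumps by~$1$ at rate at most~$\eta_t(Q)$, and it decreases at rate at least~$\kappa_i\eta_t(Q)\nu_t(Q)$. So the drift of~$e^{\kappa_i\nu_t(Q)}$ is at most
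\[
\eta_t(Q)\,e^{\kappa_i\nu_t(Q)}\big(e^{\kappa_i}-1-\kappa_i^2\nu_t(Q)\big)\leq C\eta_t(Q).
\]
The constant is uniform in~$i$, since~$\kappa_i\leq\Kmax$ and~$e^{\kappa_i}-1\leq C\kappa_i$. Up to time~$S$ there are at most~$H$ particles. By the maximal inequality, $e^{\kappa_i\nu_t(Q)}$ reaches~$H^4$ by time~$S$ with probability at most~$(1+CHkh)H^{-4}$. At most~$CH$ cubes, counting all scales, meet the closure of~$B_\ell$. Therefore, outside an event of probability~$C/H$,
\begin{equation}\label{eq:resource}
\kappa_i\,\nu_t(Q)\leq4\log H\qquad\text{for all these }i\text{ and }Q\text{ and all }t\leq S .
\end{equation}

Suppose that~\eqref{eq:resource} holds at time~$t\leq S$, and let~$|x|\leq\ell$. Under~(c), we have~$K(x-y)\leq\kappa_i$ for~$\rho_i\leq|x-y|<2\rho_i$, and this shell is covered by boundedly many cubes of diameter~$\rho_i$. The ball~$|x-y|<\rho_0$ contributes at most~$C\log H$, because~$\kappa_0>0$. So~$K*\nu_t(x)\leq C\log^2H$. Under~(d), the scale~$i=0$ gives
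\[
K*\nu_t(x)\leq C\log H\sum_{v\in\Z^d,\ |v|\leq C\ell}(1+|v|)^{-a}.
\]
The initial resource adds at most~$r\Kmax$. In both cases all birth rates are at most~$C\ell^b$, for some fixed~$b\in(0,2)$.

The function~$g(x)=\exp\{\ell^{b/2}\sqrt{1+|x|^2}\}$ satisfies~$\Delta g\leq(d+1)\ell^bg$. Hence~$e^{-C\ell^bt}\langle\eta_t,g\rangle$ is a supermartingale when stopped at~$S$ or at the first failure of~\eqref{eq:resource}, whichever comes first. The probability that a particle has reached distance~$\ell$ by that time is at most
\[
H\exp\big\{\ell^{b/2}(r+1-\ell)+C\ell^bkh\big\}\leq1/H,
\]
because~$b<1+b/2$. So on~$\Acal_k$, outside an event of probability~$C/H$, all particles are in~$B_\ell$ at time~$T_k$. They then occupy at most~$CH^{1/2}\leq\omega H$ unit cubes.
\end{proof}

\subsection{Entrance lemmas and proofs of Theorems~\ref{thm:main}(ii) and~\ref{thm:growth}(i)}

The first lemma adapts the entrance lemma of~\cite{GM} to general kernels.

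\begin{lemma}\label{lem:entrance}
Let~$N_0\geq1$ and~$R_0>0$. There is~$r<\infty$ such that, for every integer~$H>N_0$, the process has positive probability of reaching a state with exactly~$H$ particles, all in~$B_r$, and with resource mass at most~$r$.
\end{lemma}

\begin{proof}
Fix an initial particle~$p$. Since~$\int K>0$, the integral~$\int_0^1K*\mu_0(X_t(p))\,dt$ has positive mean. Choose~$r\geq R_0$ so large that, with positive probability, this integral is positive and all initial particles stay in~$B_{r-1}$ until time~$1$. On this event we make three further requirements. First, no initial particle has a ring in~$[0,1]$. Second, $p$ has at least~$H$ Poisson points~$(t,v)$ with
\[
t\leq1,\qquad v\leq\theta e^{-\gamma-H\Kmax}\,K*\mu_0(X_t(p)).
\]
Third, each of the finitely many labels that could be used in the first~$H$ births has no ring, and moves by at most~$1/H$, up to age~$1$. By independence, all this has positive probability.

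As long as~$t\leq1$ and there are fewer than~$H$ particles, nobody dies and~$\mu_t\geq e^{-\gamma-H\Kmax}\mu_0$. The points of~$p$ above are then births. So the population reaches size~$H$ by time~$1$. At that moment it lies in~$B_r$, and the resource has not increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If~$R_0=0$ and~$N_0\geq2$, the state just after the first death has a particle and some resource. So we may assume the hypothesis of Lemma~\ref{lem:entrance}. By the strong Markov property, it suffices to prove survival from the states provided by that lemma, for one large value~$H_0$ of~$H$.

Under~(b), such a state has~$\Phi_A(\eta)\geq H_0\inf_{B_r}\varphi_A$, and~\eqref{eq:summable} applies. Under~(a), (c) or~(d), case~(II) of Lemma~\ref{lem:step} applies to stage~$k$ on~$\Acal_k\setminus\Ocal_k$. By Proposition~\ref{prop:dense}, the probability that some stage fails is at most~$\sum_kC/H_k\leq C/H_0$. This is less than~$1$ for large~$H_0$.
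\end{proof}

For the growth rate we also need to know that a surviving population cannot stay sparse forever.

\begin{lemma}\label{lem:unbounded}
Assume~(b) and let~$A<\infty$. Then~$\sup_t\Phi_A(\eta_t)=\infty$ almost surely on~$\{\tau_0=\infty\}$.
\end{lemma}

\begin{proof}
Fix~$H$, and let~$\sigma$ be the first time at which~$\Phi_A(\eta_t)\geq H$. Before~$\sigma$ every unit cube holds at most~$CH$ particles, so by~(b) we have~$\gamma+K*\eta_t\leq b$ everywhere, for a constant~$b=b(H)$.

Start from any state in which two particles~$p$ and~$q$ are at the same point~$x$. Consider the following event.
\begin{itemize}
\item The first ring of~$q$ comes before time~$1$ and has mark at most~$\delta_0$, so that~$q$ dies then. The particle~$p$ has no ring in~$[0,2]$, and it stays within distance~$r$ of~$x$ until time~$2$.
\item There are at least~$n$ Poisson points~$(t,v)$ of~$p$ with~$1\leq t\leq2$ and~$v\leq\theta e^{-2b}K(X_t(p)-y_q)$.
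\item The first~$n$ children of~$p$ have no ring, and move by at most~$1$, up to age~$2$.
\end{itemize}
This event is defined by the packages alone. Since~$\int K>0$, there is an~$r$ for which its probability~$c$ is positive for every~$n$, and~$c$ does not depend on the state. Take~$n$ with~$n\inf_{B_{r+2}}\varphi_A\geq H$. Suppose that the event occurs and~$\sigma>2$. Then~$m_q\geq e^{-2b}$ up to time~$2$, so~$p$ has~$n$ living children within distance~$r+1$ of~$x$ at time~$2$. This forces~$\sigma\leq2$, a contradiction. Hence~$\pP(\sigma\leq2)\geq c$.

Every birth creates a state of this kind, and on survival there are births at arbitrarily late times. Applying the strong Markov property at a sequence of birth times more than~$2$ apart gives~$\pP(\tau_0=\infty,\,\sigma=\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(i)]
By~\eqref{eq:V}, $e^{-\eps t}V_t$ is a nonnegative supermartingale, which gives the upper bound. Let~$\alpha<\eps\delta_0$, and take~$A$ from Lemma~\ref{lem:step}. Apply~\eqref{eq:summable} at the first time when~$\Phi_A(\eta_t)\geq H$. By Lemma~\ref{lem:unbounded}, the probability that the process survives with~$\liminf t^{-1}\log N_t<\alpha$ is at most~$C/H$. Let~$H\to\infty$ and then~$\alpha\uparrow\eps\delta_0$.
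\end{proof}

\section{Exact growth}\label{sec:growth}

In this section~$\delta\equiv1$ and~$K(x)=O(|x|^{-a})$ with~$a>d$, so that~(b) holds. We assume~$N_0\geq1$. We first write the limit as a martingale limit minus a loss caused by unconsumed resource. We then show that this loss is small from suitable initial states, and finally that a surviving population reaches such states.

Put~$v_t=V_0e^{\eps t}$ and~$U_t=e^{-\eps t}V_t$. By~\eqref{eq:V},
\begin{equation}\label{eq:U}
U_t=V_0+\widetilde M_t-\theta(\eps+\gamma)\int_0^te^{-\eps s}R_s\,ds,\qquad\widetilde M_t=\int_0^te^{-\eps s}\,dM_s .
\end{equation}
Thus~$\E V_t\leq v_t$, and~$\E[N^b_t+N^d_t]\leq Cv_t$ by~\eqref{eq:births-deaths}. It follows that
\[
\E\widetilde M_\infty^2=\E\int_0^\infty e^{-2\eps s}\,(dN^b_s+\eps^2dN^d_s)\leq CV_0 .
\]
Since~$0\leq U_t\leq V_0+\widetilde M_t$, we also get~$\E V_t^2\leq Cv_t^2$. Define~$W=\lim_tU_t$. Let~$R'_t$ be the mass at time~$t$ of the corpses created after time~$0$. As~$R_t-R'_t\leq R_0e^{-\gamma t}$, equation~\eqref{eq:U} gives
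\begin{equation}\label{eq:W}
W\geq N_0+\widetilde M_\infty-\theta(\eps+\gamma)\int_0^\infty e^{-\eps t}R'_t\,dt .
\end{equation}

\subsection{The loss is integrable}

Let~$\psi(x)=\sqrt{1+|x|^2}$ and~$\Psi_t=\langle\eta_t+\theta\mu_t,\psi\rangle$.

\begin{lemma}\label{lem:moment}
For all~$t\geq0$ we have~$\E\Psi_t\leq e^{\eps t}\Psi_0+C(1+t)v_t^{1+1/a}$.
\end{lemma}

\begin{proof}
Motion contributes at most~$dN_s/2$ to the drift of~$\Psi_s$, deaths contribute at most~$\eps\Psi_s$, and decay contributes a negative amount. Births and consumption together contribute
\[
\theta\iint\big(\psi(x)-\psi(y)\big)K(x-y)\,\eta_s(dx)\,\mu_s(dy).
\]
Use~$\psi(x)-\psi(y)\leq|x-y|$, and split the integral at~$|x-y|=v_s^{1/a}$. The near part is at most~$v_s^{1/a}$ times the total birth rate. The far part is at most~$Cv_s^{(1-a)/a}N_sR_s$, which has mean at most~$Cv_s^{1+1/a}$. By localization and Fatou's lemma,
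\[
e^{-\eps t}\,\E\Psi_t\leq\Psi_0+C\int_0^te^{-\eps s}v_s^{1+1/a}\,ds+v_t^{1/a}\,\E\int_0^te^{-\eps s}\,dN^b_s .
\]
The last expectation is at most~$C(1+t)V_0$, by an integration by parts.
\end{proof}

Fix~$\beta\in(1/a,1/d)$. Call a state \emph{good} if~$\Psi\leq V^{1+\beta}$ and~$N\geq\eps V/(4\theta)$.

\begin{proposition}\label{prop:good}
If the initial state is good and~$V_0$ is large enough, then~$\pP(W=0)\leq C/\log V_0$.
\end{proposition}

\begin{proof}
Fix~$t\geq0$. By Lemma~\ref{lem:moment}, $\E\Psi_s\leq Cv_t^{1+\beta}$ for all~$s\leq t$. Define~$c>0$ by~$1-3c=d(1+\beta)/(d+1)$, and put
\[
h=h_t=\frac{2C_0}{c\log v_t},\qquad b=h^2e^{-2C_0/h}=h^2v_t^{-c}.
\]
For large~$V_0$ we have~$h\leq\frac12$ and~$h^2\Kmax\leq1$. Lemma~\ref{lem:eat}, with~$u=h-h^2$ and~$s=h^2$, then has the following consequence. If~$j$ particles start within distance~$\sqrt d+1$ of~$y$, the factor by which resource at~$y$ is reduced during~$[h-h^2,h]$ has mean at most~$e^{-bj}$.

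This leads us to consider the sum over unit cubes
\[
\Sigma_s=\sum_Q\eta_s(Q)\,e^{-b(\eta_s(Q)-1)} .
\]
Each term is at most~$1/b$, and the cubes that do not meet~$B_\ell$ contribute at most~$\Psi_s/\ell$. With~$\ell=v_t^{(1+\beta)/(d+1)}$ we get~$\E\Sigma_s\leq Cv_t^{1-3c}/b$. Since~$1+t$ and~$1/h$ are~$O(\log v_t)$,
\begin{equation}\label{eq:Sigma}
(1+t)\,\E\Sigma_s\leq Ch^2v_t\qquad\text{for all }s\leq t .
\end{equation}

Suppose that~$t\geq2h$. We divide the corpses in~$R'_t$ into three groups.

\emph{Particles that died by time~$t-h$.} For these,~$m_q(t)\leq m_q(d_q+h)$. At each death, apply the strong Markov property and the bound above to the other particles in the unit cube of the corpse. Since every particle dies at rate~$1$,
\begin{equation}\label{eq:old-corpses}
\E\sum_{q:\,d_q\leq t}m_q(d_q+h)\leq\int_0^t\E\Sigma_s\,ds\leq Ch^2v_t .
\end{equation}

\emph{Particles that were alive at time~$t-h$.} Such a particle~$q$ dies in~$(t-h^2,t]$, or moves by more than~$1$ during~$[t-h,t]$, with probability at most~$Ch^2$. Otherwise, if it dies by time~$t$, its corpse is present throughout~$[t-h^2,t]$. Condition on the state at time~$t-h$ and on the package of~$q$, and apply the bound above to the other particles in its cube at time~$t-h$. This group has expected mass at most~$Ch^2v_t+\E\Sigma_{t-h}\leq Ch^2v_t$.

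\emph{Particles born after time~$t-h$.} Each of them dies by time~$t$ with conditional probability at most~$h$. By~\eqref{eq:births-deaths}, their expected mass is at most
\[
h\,\E[N^b_t-N^b_{t-h}]\leq\theta h\,(\E R_{t-h}+hv_t).
\]
Now~$R_{t-h}$ is at most~$R_0$, plus the sum in~\eqref{eq:old-corpses}, plus the number of deaths in~$(t-2h,t-h]$. So~$\E R_{t-h}\leq V_0+Chv_t$.

Adding the three contributions, we find
\[
\E R'_t\leq C\big(h_t^2v_t+h_tV_0\big).
\]
This also holds for~$t<2h$, since then~$\E R'_t\leq\E N^d_t\leq ChV_0$. Therefore
\[
\E\int_0^\infty e^{-\eps t}R'_t\,dt\leq CV_0\int_0^\infty\frac{dt}{(\log V_0+\eps t)^2}+\frac{CV_0}{\log V_0}\leq\frac{CV_0}{\log V_0}.
\]
If~$W=0$, then one of the last two terms in~\eqref{eq:W} is at most~$-N_0/2\leq-\eps V_0/(8\theta)$. The inequalities of Chebyshev and Markov bound the probability of this by~$C/V_0+C/\log V_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}(ii)}

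On extinction~$V_t$ is bounded, so~$W=0$ and there is nothing to prove. We show that, almost surely on survival, $W>0$ and~$e^{-\eps t}R_t\to0$. The second statement identifies~$W$ with~$\lim e^{-\eps t}N_t$.

For the positivity of~$W$ we may assume that~$\mu_0$ has finite support. Indeed, as~$\delta\equiv1$, the initial resource influences the particles only through the births it causes. These are the Poisson points that lie below the birth rate, but above the rate computed from the corpses alone. Their expected number is at most~$\theta R_0$. So with probability tending to~$1$ as~$t\to\infty$, deleting what remains of~$\mu_0$ at time~$t$ changes neither the particles nor~$W$. After the deletion the resource has finite support.

We thus have~$\Psi_0<\infty$. Fix~$\beta_0\in(1/a,\beta)$. By Lemma~\ref{lem:moment}, Markov's inequality and Fubini's theorem, the set of times at which~$\Psi_t>e^{(1+\beta_0)\eps t}$ has finite Lebesgue measure almost surely. On survival, $N_t=e^{(\eps+o(1))t}$ by Theorem~\ref{thm:growth}(i). Hence~$\Psi_t\leq V_t^{1+\beta}$ outside a set of times of finite measure.

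Let~$I_t=\int_0^tN_s\,ds$. A counting process with a continuous compensator is a time-changed Poisson process. On survival, the law of large numbers therefore gives~$N^d_t\sim I_t$ and~$N^b_t\leq(\theta+o(1))I_t$. So for large~$t$,
\[
N_t\leq V_t\leq V_0+N^b_t+\eps N^d_t\leq2\theta I_t .
\]
The derivative~$N_t/I_t$ of~$\log I_t$ is thus eventually bounded, and its time average tends to~$\eps$. Consequently~$N_t\geq\eps I_t/2\geq\eps V_t/(4\theta)$ on a set of times of infinite measure.

It follows that, for every~$v$, a surviving process reaches a good state with~$V\geq v$. By right continuity, the state at the first such time is itself good and has~$V\geq v$. Proposition~\ref{prop:good} and the strong Markov property give~$\pP(\tau_0=\infty,\,W=0)\leq C/\log v$. Now let~$v\to\infty$.

Finally, for an arbitrary initial state, $\int_0^\infty e^{-\eps s}R_s\,ds<\infty$ almost surely by~\eqref{eq:U}, and~$I_t=O(e^{\eps t})$. Fix~$u>0$. For~$s\in[t-u,t]$ we have, on survival,
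\[
R_t\leq R_s+N^d_t-N^d_{t-u}\leq R_s+I_t-I_{t-u}+o(I_t).
\]
Averaging over~$s$ yields
\[
e^{-\eps t}R_t\leq\frac1u\int_{t-u}^te^{-\eps s}R_s\,ds+u\sup_sU_s+o(1).
\]
Letting~$t\to\infty$ and then~$u\downarrow0$ shows that~$e^{-\eps t}R_t\to0$. \qed

\end{document}
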